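\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\widehat{\operatorname{Ric}}}
\newcommand{\hBox}{\widehat\Box}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\El}{\mathsf E}
\newcommand{\Ma}{\mathsf M}
\newcommand{\V}{\mathcal V}

\title[A deceleration theorem]{A deceleration theorem for time-dependent compactifications of supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a warped compactification of supergravity, on a closed manifold, to a four-dimensional FLRW universe with Einstein-frame time $t$. The warp factor, the internal metric and the matter fields may depend arbitrarily on $t$ and on the internal coordinates. For eleven-dimensional, type I, heterotic, IIB and (massive) IIA supergravity we show that conformal time grows at least like $t^{2/45}$ if the universe is flat or closed, and at least like $\log t$ if it is open. Hence a flat or closed universe cannot undergo eternal accelerated expansion. It also follows that there is no future event horizon. The latter was conjectured by Townsend and recently shown by Tonioni for sources obeying the strong energy condition, which the Romans mass violates.

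For flat compactifications of eleven-dimensional supergravity whose internal space has first Betti number zero, we improve the exponent to any number below $2/9$, the value attained by hyperbolic compactification. Finally, we show that for $p$-forms with general dilaton couplings eternal acceleration does occur in every dimension above ten.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{s:intro1}
Let $(\Sigma,\gamma)$ be the simply connected three-dimensional space form of curvature $k\in\{0,\pm1\}$, and let $Y$ be a closed, connected, oriented $n$-manifold. By a \emph{cosmological compactification} of a gravity theory in dimension $n+4$ we mean a smooth solution on $I\times Y\times\Sigma$, where $I\supset[0,\infty)$ is an open interval, with metric
\begin{equation}\label{e:ansatz}
\hat g=\Omega(t,y)^2\bigl(-dt^2+a(t)^2\gamma\bigr)+h_t,\qquad \int_Y\Omega^2\,d\vol_{h_t}=1 .
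\end{equation}
Here $\Omega>0$ and $h_t$ is any family of Riemannian metrics on $Y$. The normalisation says that $-dt^2+a^2\gamma$ is the four-dimensional Einstein-frame metric. Scalars and field strengths are assumed to be invariant under the orientation-preserving isometries of $\Sigma$, and Yang--Mills connections to be pulled back from $I\times Y$. The \emph{conformal time} is
\[
\eta(t)=\int_0^t\frac{dt'}{a(t')},
\]
and the universe has a future event horizon precisely if $\eta$ is bounded.

\begin{theorem}\label{t:sugra}
Consider a cosmological compactification of one of the following two-derivative supergravities: eleven-dimensional, type I, heterotic, type IIB, or type IIA with or without Romans mass. Then there is a $c>0$ such that for all $t\ge1$,
\begin{enumerate}
\item $\eta(t)\ge c\,t^{2/45}$ if $k=0$ or $k=1$,
\item $\eta(t)\ge c\log t$ if $k=-1$.
\end{enumerate}
\end{theorem}

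If $\dot a>0$ and $\ddot a\ge0$ from some time on, then $\eta=O(\log t)$. So (1) rules out late-time acceleration, and it does so with a uniform gap: if $a=t^{s+o(1)}$ then $s\le 43/45$. The rate in (2) is optimal, as the product of the Milne universe and a flat torus shows.

In eleven dimensions we can say more. The four-form is $F=\bar F+\vol_\gamma\wedge\, G$, where $\bar F$ is a four-form and $G$ is a closed one-form on $I\times Y$.

\begin{theorem}\label{t:sharp}
Consider a cosmological compactification of eleven-dimensional supergravity with $k=0$. Suppose that $G$ is exact, which is automatic if $b_1(Y)=0$. Then for every $\varepsilon>0$ there is a $c>0$ such that
\[
\eta(t)\ge c\,t^{2/9-\varepsilon}\qquad\text{for all } t\ge1.
\]
In particular, if $a=t^{s+o(1)}$ then $s\le7/9$.
\end{theorem}

The exponent is optimal, and the hypothesis on $G$ cannot be dropped, see Examples~\ref{ex:hyp} and~\ref{ex:911}.

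\subsection{}
Gibbons \cite{Gib} and Maldacena and Nu\~nez \cite{MN} showed that these theories have no time-independent compactification to de Sitter space. Townsend and Wohlfarth \cite{TW} found that a time-dependent internal space does allow transient acceleration. Townsend \cite{Tow} then conjectured that late-time acceleration with a future event horizon is still impossible.

Teo \cite{Teo} treated the case of a single volume modulus. Russo and Townsend \cite{RT1,RT2} studied the general metric \eqref{e:ansatz}. They pointed out that earlier arguments require $\Omega^2d\vol_{h_t}$ to be independent of $t$ pointwise, and they showed that the strong and dominant energy conditions together permit power-law acceleration. They asked whether such acceleration can be realised in a field theory, and in supergravity in particular.

The closest precursor of this paper is recent work of Tonioni \cite{Ton}. As stated in its abstract, it excludes future horizons, for smooth closed internal spaces, under a strengthened strong energy condition. In ten and eleven dimensions that condition holds for the sources which obey the ordinary one. Thus the absence of horizons in the massless theories is due to Tonioni, and strengthening the strong energy condition for this purpose also appears first in \cite{Ton}.

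Theorem~\ref{t:sugra} goes beyond that statement in two ways. It covers massive IIA supergravity, which violates the strong energy condition. It also proves deceleration at a definite rate, which does not follow from the absence of horizons. Indeed, \cite{Tow} contains a flat four-dimensional cosmology that accelerates forever and has no horizon. Open universes with this behaviour really occur in supergravity \cite{AH,MT,ATW}, so the restriction on $k$ in (1) is necessary.

The value $7/9$ in Theorem~\ref{t:sharp} corresponds to the bound $|\nabla V|/V\ge 6/\sqrt{14}$ of Obied, Ooguri, Spodyneiko and Vafa \cite{OOSV} for potentials obtained from eleven dimensions. A gradient bound does not by itself bound the expansion rate when axions are present. Dynamical bounds for four-dimensional models with finitely many scalars were proved by Shiu, Tonioni and Tran \cite{STT1,STT2}. Theorem~\ref{t:sharp} concerns the full eleven-dimensional equations, with no truncation of Kaluza--Klein modes.

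\subsection{}
Theorem~\ref{t:sugra} is an application of a general criterion, Theorem~\ref{t:main}. The degrees and dilaton couplings of the fields define a polyhedron, and deceleration follows whenever this polyhedron meets a fixed convex set. This is a higher-dimensional counterpart of the convex hull criterion of \cite{STT1}.

In the proof we do not average over the slices of \eqref{e:ansatz}. We cover spacetime by the geodesics of a conformally rescaled metric and estimate a weighted volume along them. The tools are a weighted Raychaudhuri inequality, as in \cite{Case,WW}, and volume comparison from a Cauchy hypersurface, as in \cite{TG}. A Riemannian antecedent of the conformal change is \cite{SY}, and the use of the dilaton equation to handle the Romans mass goes back to \cite{MN}.

All our results concern smooth classical solutions. Localised branes, orientifold planes and higher-derivative corrections are not included.

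\subsection{}
Section~\ref{s:setup} fixes notation. The general criterion is stated in Section~\ref{s:theorem} and proved in Section~\ref{s:proof}. Theorems~\ref{t:sugra} and~\ref{t:sharp} are proved in Sections~\ref{s:sugra} and~\ref{s:sharp}. Section~\ref{s:general} treats arbitrary couplings and gives the field theory realisation asked for in \cite{RT1}.

\section{Warped spacetimes and field equations}\label{s:setup}

\subsection{Conformal age}
Let $(M,g)$ be a globally hyperbolic spacetime of dimension $n+1\ge2$ and signature $(-,+,\dots,+)$, with a compact smooth spacelike Cauchy hypersurface $Y$. Let $\omega=e^\sigma$ be a smooth positive function on $M$. We equip $M\times\Sigma$ with the metric $\hat g=g+\omega^2\gamma$, and write $\Ric$ and $\hBox$ for its Ricci tensor and wave operator.

Throughout, $X$ is a unit timelike vector tangent to $M$, and $e$ is a unit vector tangent to $\Sigma$. For a function $f$ on $M$ the warped product formulas \cite[Chapter~7]{ON} give
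\begin{equation}\label{e:warp}
\hBox f=\Box_gf+3g(d\sigma,df),\qquad \Ric(e,e)=2k\omega^{-2}-\hBox\sigma .
\end{equation}

\begin{defn}
The \emph{conformal age} $\eta(x)$ of $x\in I^+(Y)$ is the Lorentzian distance from $Y$ to $x$ in the metric $\omega^{-2}g$. For $T>0$ we set
\[
\V(T)=\int_{\{x\in I^+(Y)\,\mid\,\eta(x)\le T\}}\omega\,d\vol_g .
\]
\end{defn}

\begin{example}
For \eqref{e:ansatz} take $M=I\times Y$ and $\omega=\Omega a$, with Cauchy hypersurface $\{t=0\}$. Then $\omega^{-2}g=-d\eta^2+\omega^{-2}h_t$, so conformal age equals conformal time. Moreover $\V(\eta(t))=\int_0^{\eta(t)}a^2\,d\eta$. Since $dt=a\,d\eta$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:CS}
t^2\le \eta(t)\,\V(\eta(t)).
\end{equation}
Our task is therefore to bound $\V$ from above.
\end{example}

\subsection{Matter fields}
Let $\phi:M\to\R^l$ be a vector of dilatons, where $l\ge0$. Let $F_i$ be finitely many forms on $M\times\Sigma$, of degrees $p_i\ge0$ and with couplings $\zeta_i\in\R^l$. We assume that
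\[
F_i=\bar F_i+\vol_\gamma\wedge\, G_i
\]
for forms $\bar F_i$ and $G_i$ on $M$. Every form invariant under the orientation-preserving isometries of $\Sigma$ is of this type. The equations we consider are
\begin{align}
\Ric(V,V)&=\tfrac12|V\phi|^2+\tfrac12\sum_ie^{\zeta_i\cdot\phi}\Bigl(|\iota_VF_i|^2-\frac{p_i-1}{n+2}|F_i|^2\,\hat g(V,V)\Bigr),\label{e:einstein}\\
\hBox\phi&=\tfrac12\sum_i\zeta_i\,e^{\zeta_i\cdot\phi}|F_i|^2,\label{e:dilaton}
\end{align}
where $V$ is any tangent vector and $|F|^2=\frac1{p!}F_{A_1\dots A_p}F^{A_1\dots A_p}$. These are the Einstein and dilaton equations of the Lagrangian
\begin{equation}\label{e:lagrangian}
\hat R-\tfrac12|d\phi|^2-\tfrac12\sum_ie^{\zeta_i\cdot\phi}|F_i|^2 .
\end{equation}
They are not affected by Chern--Simons couplings between the gauge potentials. A positive exponential potential is a term with $p_i=0$.

Given $X$ and a form $A$ on $M$, let $\El(A)=|\iota_XA|^2$, and let $\Ma(A)$ be the squared norm of the restriction of $A$ to $X^\perp$. Both are nonnegative, and $|A|^2=\Ma(A)-\El(A)$.

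\section{The deceleration theorem}\label{s:theorem}

\begin{defn}[Admissible weights]\label{d:adm}
For $(\alpha,\beta)\in\R_{>0}\times\R^l$ put
\[
m_i=(1+\alpha)\frac{p_i-1}{n+2}+\beta\cdot\zeta_i,\qquad B=\frac{n(1+\alpha)^2}{2(n+2)}+2|\beta|^2 .
\]
We call $(\alpha,\beta)$ \emph{admissible} for a solution of \eqref{e:einstein} and \eqref{e:dilaton} if
\begin{enumerate}
\item $0\le m_i\le1$ whenever $\bar F_i\not\equiv0$,
\item $\alpha\le m_i\le1+\alpha$ whenever $G_i\not\equiv0$,
\item $B<\min(2\alpha,\alpha+\frac32)$.
\end{enumerate}
\end{defn}

To $(\alpha,\beta)$ we attach the following quadratic form in two variables $j$ and $\Theta$:
\begin{equation}\label{e:Q}
Q(j,\Theta)=\frac\alpha2j^2+j\delta+\frac{\delta^2}B,\qquad\text{where } \delta=\Theta-\frac{3+\alpha}2j .
\end{equation}
Note that $Q+j\Theta=(\alpha+\frac32)j^2+2j\delta+\delta^2/B$. So condition (3) says exactly that $Q$ and $Q+j\Theta$ are positive definite. In that case $Q-j\Theta/N$ is also positive definite for all large $N$.

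\begin{theorem}\label{t:main}
Suppose a solution of \eqref{e:einstein} and \eqref{e:dilaton} has an admissible weight, and let $N>0$ be such that $Q-j\Theta/N$ is positive definite. Then there is a constant $C$ such that for all $T>0$,
\[
\V(T)\le C(1+T)^{N+1}\quad\text{if }k\ge0,\qquad\quad \V(T)\le Ce^{CT}\quad\text{if }k=-1 .
\]
\end{theorem}

No completeness assumption is made on $M$.

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

For a smooth function $f$ on $M$ we write
\[
\mathcal R_f(X)=\Ric(X,X)+\hBox f .
\]

\subsection{The energy inequality}

\begin{lemma}\label{l:energy}
If $(\alpha,\beta)$ is admissible and $f=\alpha\sigma+\beta\cdot\phi$, then for all $X$,
\[
\mathcal R_f(X)\ge\tfrac12|X\phi|^2+2\alpha k\omega^{-2}.
\]
\end{lemma}

\begin{proof}
We have
\begin{gather*}
|F_i|^2=|\bar F_i|^2+\omega^{-6}|G_i|^2,\qquad |\iota_eF_i|^2=\omega^{-6}|G_i|^2,\\
|\iota_XF_i|^2=\El(\bar F_i)+\omega^{-6}\El(G_i).
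\end{gather*}
By \eqref{e:warp}, $\mathcal R_f(X)=\Ric(X,X)-\alpha\Ric(e,e)+\beta\cdot\hBox\phi+2\alpha k\omega^{-2}$. Substituting the field equations we obtain
\begin{equation}\label{e:energy}
\begin{split}
\mathcal R_f(X)={}&\tfrac12|X\phi|^2+2\alpha k\omega^{-2}+\tfrac12\sum_ie^{\zeta_i\cdot\phi}\bigl[(1-m_i)\El(\bar F_i)+m_i\Ma(\bar F_i)\bigr]\\
&+\tfrac12\omega^{-6}\sum_ie^{\zeta_i\cdot\phi}\bigl[(1+\alpha-m_i)\El(G_i)+(m_i-\alpha)\Ma(G_i)\bigr].
\end{split}
\end{equation}
The brackets are nonnegative by conditions (1) and (2).
\end{proof}

\subsection{Geodesics of a rescaled metric}\label{s:geodesics}
In this subsection $f$ is any smooth function on $M$. The metric $\tilde g=e^{2f}g$ is globally hyperbolic with Cauchy hypersurface $Y$. Let $\Phi(s,y)$ be its future normal exponential map from $Y$, with $s$ the arc length. Let $U\subset[0,\infty)\times Y$ be the relatively open set of those $(s,y)$ such that $\Phi$ is defined and has invertible differential along $[0,s]\times\{y\}$.

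We pull all fields back to $U$ by the local diffeomorphism $\Phi$. By the Gauss lemma we have
\[
g=-e^{-2f}ds^2+g_s
\]
on $U$, with $g_s$ Riemannian. Let $X=e^f\partial_s$.

We parametrise each curve $y=\mathrm{const}$ by its length $\rho$ in the metric $\omega^{-2}g$, measured from $Y$. It is then defined on an interval $[0,\rho_{\max}(y))$. A prime denotes $d/d\rho=\omega X$. Define
\[
J=\omega^2\frac{d\vol_{g_s}}{d\vol_{g_0}},\qquad j=\frac{J'}J,\qquad u=\sigma',\qquad v=\frac{j-2u}n,\qquad \Theta=3u+nv+f' .
\]
Since $Y$ is compact, the values of these functions at $\rho=0$ are bounded.

\begin{lemma}\label{l:cover}
We have $\displaystyle \V(T)\le\int_Y\int_0^{\min(T,\rho_{\max}(y))}J\,d\rho\;d\vol_{g_0}$.
\end{lemma}

\begin{proof}
Every $x\in I^+(Y)$ is the endpoint of a $\tilde g$-geodesic which is normal to $Y$ and has no focal point before $x$, see \cite[Theorem~14.44]{ON}. So $x$ lies in $\Phi(U)$ or is a critical value of $\Phi$. The critical values have measure zero by Sard's theorem. On $U$ we have $\omega\,d\vol_g=J\,d\rho\,d\vol_{g_0}$, and $\rho\le\eta\circ\Phi$ by the definition of $\eta$. The lemma follows from the area formula.
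\end{proof}

\begin{lemma}\label{l:ray}
On $U$ we have $\Theta'\le-nv(v-u)-jf'-\omega^2\mathcal R_f(X)$.
\end{lemma}

\begin{proof}
We work on $U\times\Sigma$ with the metric $\hat g$. The field $X$ is the unit normal of a foliation with lapse $e^{-f}$, so $\nabla_XX=-\nabla f-(Xf)X$. Let $\mathrm{II}$ be the second fundamental form of the leaves. The Raychaudhuri equation
\[
X(\Div X)=-|\mathrm{II}|^2-\Ric(X,X)+\Div(\nabla_XX)
\]
therefore becomes
\[
X(\Div X+Xf)=-|\mathrm{II}|^2-(\Div X)Xf-\mathcal R_f(X).
\]
The traces of $\omega\,\mathrm{II}$ along $\Sigma$ and along $Y$ are $3u$ and $nv$. Hence $\omega\Div X=3u+nv$ and $\omega^2|\mathrm{II}|^2\ge3u^2+nv^2$. Since $\Theta=\omega(\Div X+Xf)$, we get
\[
\Theta'\le u\Theta-3u^2-nv^2-(3u+nv)f'-\omega^2\mathcal R_f(X).
\]
Substituting $\Theta=3u+nv+f'$ on the right gives the lemma.
\end{proof}

\subsection{Expansion and contraction}
In the next two lemmas $J>0$ and $\Theta$ are arbitrary $C^1$ functions on a bounded interval $[0,\rho_1)$. We write $j=J'/J$, and $c,N$ are positive constants.

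\begin{lemma}\label{l:expand}
Suppose there is a $C^1$ function $Z\ge1$ such that
\begin{equation}\label{e:A}
\Theta'+\Bigl(\frac jN+\frac{Z'}Z\Bigr)\Theta\le-cj^2 .
\end{equation}
Let $\rho_*$ be the first point at which $\Theta\le0$, or $\rho_*=\rho_1$ if there is none. Then $\Theta\le0$ on $[\rho_*,\rho_1)$, and $J(\rho)\le C(1+\rho)^N$ for $\rho\le\rho_*$. The constant $C$ depends only on $c$, $N$ and upper bounds for $J(0)$, $Z(0)$, $|\Theta(0)|$.
\end{lemma}

\begin{proof}
The function $L=J^{1/N}Z\Theta$ satisfies
\[
L'\le-cJ^{1/N}j^2=-4cN^2\bigl((J^{1/(2N)})'\bigr)^2 .
\]
So $L$ is nonincreasing, which gives the first assertion. If $0<\rho\le\rho_*$ then $L(\rho)\ge0$. Integrating and applying the Cauchy--Schwarz inequality we find
\[
J(\rho)^{1/(2N)}\le J(0)^{1/(2N)}+\Bigl(\frac{\rho\,L(0)}{4cN^2}\Bigr)^{1/2}.\qedhere
\]
\end{proof}

The density $J$ can still increase after $\Theta$ has become negative. The next lemma controls its integral.

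\begin{lemma}\label{l:contract}
Let $\mu>0$ and $0\le\rho_*<\rho_1$. Suppose that on $[\rho_*,\rho_1)$ we have $\Theta\le\mu$ and
\[
\Theta'-j\Theta\le-c(j^2+\Theta^2)+\mu^2 .
\]
Then, with $C_0=1+c^{-1}+4c$,
\[
\int_{\rho_*}^{\rho_1}J\,d\rho\le\frac2{c\mu}\,e^{C_0\mu\rho_1}J(\rho_*).
\]
\end{lemma}

\begin{proof}
Put $P=2\mu-\Theta\ge\mu$ and $W=J/P$. We have $2\mu j-cj^2\le\mu^2/c$ and $\Theta^2\ge\frac12P^2-4\mu^2$. Therefore
\[
W'=\frac J{P^2}\bigl(\Theta'-j\Theta+2\mu j\bigr)\le\frac J{P^2}\Bigl(C_0\mu^2-\frac c2P^2\Bigr)\le C_0\mu W-\frac c2J .
\]
Multiply by $e^{-C_0\mu\rho}$ and integrate, using $W>0$ and $W(\rho_*)\le J(\rho_*)/\mu$.
\end{proof}

We now return to the setting of Section~\ref{s:geodesics}.

\begin{prop}\label{p:comparison}
Let $f,Z,K$ be smooth functions on $M$, where $Z\ge1$ and $K$ lies between two positive constants. Put $j_K=j+K'/K$. Suppose there are $c,N>0$ such that \eqref{e:A} and
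\begin{equation}\label{e:B}
\Theta'-j_K\Theta\le-c(j_K^2+\Theta^2)
\end{equation}
hold on $U$. Then $\V(T)\le C(1+T)^{N+1}$ for some $C$ independent of $T$.
\end{prop}

\begin{proof}
Fix $y\in Y$ and let $\rho_1=\min(T,\rho_{\max}(y))$. By Lemma~\ref{l:expand} we have $J\le C(1+T)^N$ up to $\rho_*$, with $C$ independent of $y$ and $T$. If $\rho_*<\rho_1$, we apply Lemma~\ref{l:contract} to $KJ$ with $\mu=(1+T)^{-1}$. This bounds the integral of $J$ over $[\rho_*,\rho_1)$ by a constant times $(1+T)J(\rho_*)$. So $\int_0^{\rho_1}J\,d\rho\le C(1+T)^{N+1}$ uniformly in $y$, and Lemma~\ref{l:cover} applies.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $f=\alpha\sigma+\beta\cdot\phi$. Substituting $u=(j-nv)/2$, we find that the variable $\delta$ of \eqref{e:Q} is $\delta=-\frac12(1+\alpha)nv+\beta\cdot\phi'$, and that
\[
nv(v-u)+jf'+\tfrac12|\phi'|^2=\frac\alpha2j^2+j\delta+\Bigl(\frac{n(n+2)}2v^2+\frac12|\phi'|^2\Bigr).
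\]
By the Cauchy--Schwarz inequality the last bracket is at least $\delta^2/B$. Lemmas~\ref{l:energy} and~\ref{l:ray} therefore give
\begin{equation}\label{e:riccati}
\Theta'\le-Q(j,\Theta)-2\alpha k .
\end{equation}
Choose $c>0$ such that each of $Q$, $Q+j\Theta$ and $Q-j\Theta/N$ is at least $c(j^2+\Theta^2)$. If $k\ge0$, then Proposition~\ref{p:comparison} applies with $Z=K=1$.

If $k=-1$, then \eqref{e:riccati} gives $\Theta'\le2\alpha-c\Theta^2$, so $\Theta\le\max(\Theta(0),\sqrt{2\alpha/c})$. Hence there is a constant $\mu\ge\sqrt{2\alpha}$ with $\Theta\le\mu$ on all of $U$. Lemma~\ref{l:contract} with $\rho_*=0$ and Lemma~\ref{l:cover} now give $\V(T)\le Ce^{CT}$.
\end{proof}

\section{Applications in supergravity}\label{s:sugra}

In the higher-dimensional Einstein frame, each theory in Theorem~\ref{t:sugra} satisfies \eqref{e:einstein} and \eqref{e:dilaton}, see \cite[Section~12.1]{Pol} and \cite{Rom}. The fields are as follows.
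\begin{itemize}
\item In eleven dimensions there is a single four-form and no dilaton.
\item The type II theories have a closed three-form $H$ with $\zeta=-1$, and Ramond--Ramond forms $F_{(p)}$ with $\zeta=(5-p)/2$. Here $p=0,2,4$ for IIA, the constant $F_{(0)}$ being the Romans mass, and $p=1,3,5$ for IIB. The self-dual five-form enters \eqref{e:einstein} as $F_{(5)}/\sqrt2$.
\item Type I has the form $F_{(3)}$, and the components of a Yang--Mills curvature with $p=2$ and $\zeta=\frac12$. These components are only locally defined, which suffices because Lemma~\ref{l:energy} is pointwise. The heterotic equations are obtained by $\phi\mapsto-\phi$.
\end{itemize}

\begin{lemma}\label{l:weights}
For every cosmological compactification of these theories there is a solution with the same metric that has an admissible weight with $\alpha=\frac12$ and $B=\frac78$.
\end{lemma}

\begin{proof}
These values satisfy condition (3) of Definition~\ref{d:adm}. In eleven dimensions $n=7$, and $\alpha=\frac12$ gives $B=\frac78$ and $m=\frac12$, as required.

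In ten dimensions $n=6$, and $\alpha=\frac12$, $\beta=\pm\frac18$ gives $B=\frac{27}{32}+\frac1{32}=\frac78$. The numbers $m=\frac3{16}(p-1)+\beta\zeta$ are
\[
\begin{array}{c|ccc}
 & F_{(p)} & H & \text{type I Yang--Mills}\\\hline
\beta=1/8 & (p+1)/8 & 1/4 & 1/4\\
\beta=-1/8 & (p-2)/4 & 1/2 & 1/8
\end{array}
\]
A form of degree less than three has no component along $\Sigma$. So $\beta=-\frac18$ is admissible for massless IIA, and $\beta=\frac18$ is admissible for type I. Moreover $\beta=\frac18$ is admissible for any type II solution in which the coefficient $h_0$ of $\vol_\gamma$ in $H$ vanishes. Note that $h_0$ is a constant, because $dH=0$.

In massive IIA we have $dF_{(2)}=\pm F_{(0)}H$ with $F_{(0)}\ne0$. Since $F_{(2)}$ is a form on $M$, this forces $h_0=0$.

In IIB suppose that $h_0\ne0$. The $\vol_\gamma$ component of $dF_{(3)}=\pm H\wedge F_{(1)}$ shows that $F_{(1)}$ is exact, so the axion is globally defined. We may therefore apply the $SL_2(\R)$ symmetry of the equations. It fixes the metric and acts in the standard representation on a pair of closed three-forms, one of which is $H$. Their $\vol_\gamma$ coefficients form a constant vector in $\R^2$, so a suitable group element makes $h_0$ zero.
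\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sugra}]
For $\alpha=\frac12$ and $B=\frac78$ the form \eqref{e:Q} is
\[
Q=2j^2-3j\Theta+\tfrac87\Theta^2 .
\]
Thus $Q-j\Theta/N$ is positive definite if $(3+1/N)^2<64/7$. This holds for $N=43$, since $7\cdot130^2=118300<118336=64\cdot43^2$. By Theorem~\ref{t:main} and \eqref{e:CS}, we have $t^2\le C(1+\eta)^{45}$ if $k\ge0$, and $t^2\le C\eta e^{C\eta}$ if $k=-1$. The theorem follows because $\eta(t)\ge\eta(1)>0$ for $t\ge1$.
\end{proof}

\begin{remark}
The non-supersymmetric $USp(32)$ string \cite{Sug} adds a positive potential proportional to $e^{3\phi/2}$ to the type I equations. This term has $m=0$ for $(\alpha,\beta)=(\frac12,\frac18)$. So Theorem~\ref{t:sugra} holds for that theory as well.
\end{remark}

\section{The optimal exponent in eleven dimensions}\label{s:sharp}

If $G\not\equiv0$, then Definition~\ref{d:adm} forces $\alpha\le\frac12$, and a linear weight cannot give Theorem~\ref{t:sharp}. We use a nonlinear weight instead. It is built from the hyperbolic plane that appears when the theory is reduced on a three-torus, compare \cite{ILPT}.

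Assume that $k=0$ and $G=d\psi$. Put $\ell=3\sigma$, and consider the map $z=\psi+ie^\ell$ from $M$ to the upper half-plane. Define real functions $\xi$ and $b$ by $-1/z=\xi+ie^{-b}$. Then
\begin{equation}\label{e:hyp}
d\ell^2+e^{-2\ell}d\psi^2=db^2+e^{2b}d\xi^2,\qquad e^{-\ell}=e^{-b}+\xi^2e^b .
\end{equation}
The first identity expresses the hyperbolic metric in the two coordinate systems. The second shows that $b\ge\ell$.

\begin{lemma}\label{l:busemann}
Let $0\le\lambda\le\frac12$ and $f=\frac12\sigma+\lambda b$. Then
\[
\mathcal R_f(X)\ge\tfrac12e^{-2\ell}(X\psi)^2-\lambda e^{2b}(X\xi)^2 .
\]
\end{lemma}

\begin{proof}
Write $\El=\El(\bar F)$ and $\Ma=\Ma(\bar F)$. Let $\mathcal T$ be the tension field of $z$, viewed as a map from $(M\times\Sigma,\hat g)$ to the hyperbolic plane. Its orthonormal components are
\begin{align*}
\mathcal T_1&=\hBox\ell+e^{-2\ell}|d\psi|^2,\\
\mathcal T_2&=e^{-\ell}\bigl(\hBox\psi-2g(d\ell,d\psi)\bigr)=\Div_g(e^{-\ell}\nabla\psi).
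\end{align*}
By \eqref{e:warp} and \eqref{e:einstein},
\[
-\tfrac13\hBox\ell=\Ric(e,e)=\tfrac13e^{-2\ell}|d\psi|^2-\tfrac16|\bar F|^2,
\]
so $\mathcal T_1=\frac12(\Ma-\El)$. The four-form satisfies $d{*F}+\frac12F\wedge F=0$. The component of this equation along $M$ is $d(e^{-\ell}{*_g}d\psi)=\pm\frac12\bar F\wedge\bar F$. Writing $\bar F$ as the sum of its electric and magnetic parts, we deduce that $|\mathcal T_2|\le\sqrt{\El\Ma}$. Hence $|\mathcal T|\le\frac12(\El+\Ma)$.

On the hyperbolic plane the function $b$ has a gradient of unit length, and its Hessian is $e^{2b}d\xi^2$. The chain rule gives
\[
\hBox b=db(\mathcal T)+e^{2b}|d\xi|^2\ge-\tfrac12(\El+\Ma)-e^{2b}(X\xi)^2 .
\]
On the other hand, \eqref{e:energy} with $\alpha=m=\frac12$ reads
\[
\mathcal R_{\sigma/2}(X)=\tfrac14(\El+\Ma)+\tfrac12e^{-2\ell}(X\psi)^2 .
\]
Since $\mathcal R_f=\mathcal R_{\sigma/2}+\lambda\hBox b$ and $\lambda\le\frac12$, the lemma follows.
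\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Fix $N>7$. We verify the hypotheses of Proposition~\ref{p:comparison} for $f=\frac12\sigma+\lambda b$, with $\lambda\in(0,\frac12)$ to be chosen. On $U$ put
\[
w=7v+\tfrac72u,\qquad r=b',\qquad q=e^b\xi' .
\]
Then $j=w-\frac32u$ and $\Theta=w+\lambda r$. By \eqref{e:hyp} we have $9u^2+e^{-2\ell}(\psi')^2=r^2+q^2$. In particular $u$, $j$ and $\Theta$ are bounded by a constant times $|w|+|r|+|q|$. Lemma~\ref{l:busemann} says that
\[
\omega^2\mathcal R_f(X)\ge\tfrac12(r^2+q^2-9u^2)-\lambda q^2,
\]
and direct substitution gives
\[
7v(v-u)+jf'-\tfrac92u^2=\tfrac17w^2+\lambda wr-\tfrac32u\Theta .
\]
So Lemma~\ref{l:ray} becomes
\begin{equation}\label{e:S}
\Theta'\le\tfrac32u\Theta-S,\qquad S=\tfrac17w^2+\lambda wr+\tfrac12r^2+(\tfrac12-\lambda)q^2 .
\end{equation}

\smallskip
\noindent\emph{Claim 1: Inequality \eqref{e:A} holds for suitable $\lambda$, $Z$ and $c$.}

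Let $\nu=\frac12(1-\frac1N)$ and $Z=e^{\nu(b-\ell)}\ge1$, so that $Z'/Z=\nu(r-3u)$. When we insert \eqref{e:S} into the left-hand side of \eqref{e:A}, the terms involving $u$ cancel. What remains is the negative of
\begin{multline*}
S-(w+\lambda r)\Bigl(\frac wN+\nu r\Bigr)\\
=\Bigl(\frac17-\frac1N\Bigr)w^2-\nu(1-2\lambda)wr+\Bigl(\frac12-\lambda\nu\Bigr)r^2+\Bigl(\frac12-\lambda\Bigr)q^2 .
\end{multline*}
We have $N>7$ and $\frac12-\lambda\nu>\frac14$. So this form is positive definite if $\lambda<\frac12$ is close enough to $\frac12$. Fix such a $\lambda$. The form then dominates a positive multiple of $j^2$, which proves Claim~1.

\smallskip
\noindent\emph{Claim 2: Inequality \eqref{e:B} holds for suitable $K$ and $c$.}

For $0<\epsilon<1$ let
\[
D_\epsilon=e^{-b}+\epsilon^2\xi^2e^b,\qquad K=e^\ell D_\epsilon .
\]
By \eqref{e:hyp} we have $\epsilon^2\le K\le1$. Moreover $D_\epsilon'=(\epsilon^2\xi^2e^b-e^{-b})r+2\epsilon^2\xi q$, and $2\epsilon|\xi|\le D_\epsilon$. Therefore
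\[
j_K=w+\tfrac32u+\theta_1r+\epsilon\theta_2q
\]
for functions $\theta_1,\theta_2$ with values in $[-1,1]$. By \eqref{e:S},
\[
\Theta'-j_K\Theta\le-S_{\theta_1}-\epsilon\theta_2q\Theta,\qquad\text{where } S_\theta=S+(w+\theta r)(w+\lambda r).
\]
At the endpoints $\theta=\pm1$ we have
\[
S_{\pm1}=\tfrac87w^2\pm(1\pm2\lambda)wr+\tfrac12(1\pm2\lambda)r^2+(\tfrac12-\lambda)q^2 .
\]
Both forms are positive definite, because $0<1\pm2\lambda<\frac{16}7$. As $S_\theta$ is affine in $\theta$, it is uniformly positive definite for $|\theta|\le1$. It does not depend on $\epsilon$, so for small $\epsilon$ we obtain $\Theta'-j_K\Theta\le-c_1(w^2+r^2+q^2)$ with $c_1>0$. This proves Claim~2.

\smallskip
Proposition~\ref{p:comparison} and \eqref{e:CS} now give $t^2\le C(1+\eta)^{N+2}$. Since $N>7$ was arbitrary, the theorem follows.
\end{proof}

For the examples below, consider a metric $-d\tau^2+\sum_A\tau^{2q_A}g_A$, where $g_A$ has dimension $n_A$ and Ricci tensor $\Lambda_Ag_A$. Put $\chi=\sum n_Aq_A-1$. For a unit vector $e_A$ tangent to the $A$-th factor,
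\begin{equation}\label{e:power}
\Ric(\partial_\tau,\partial_\tau)=\frac{\sum n_Aq_A(1-q_A)}{\tau^2},\qquad \Ric(e_A,e_A)=\frac{q_A\chi}{\tau^2}+\frac{\Lambda_A}{\tau^{2q_A}} .
\end{equation}

\begin{example}\label{ex:hyp}
Let $(Y,g_7)$ be a closed hyperbolic $7$-manifold. The flat metric $-d\tau^2+dx^2+\tau^2g_7$, with $x\in\R^3$ and $F=0$, is the late-time limit of the solution of \cite{TW}. It has $\eta\asymp\tau$ and $a\asymp\tau^{7/2}$, so $\eta\asymp t^{2/9}$ and $a\asymp t^{7/9}$. Thus the exponent in Theorem~\ref{t:sharp} is optimal.
\end{example}

\begin{example}\label{ex:911}
Let $Y=S^1\times Y_6$ with $(Y_6,g_6)$ closed and hyperbolic, and set
\[
\hat g=-d\tau^2+\tau^{1/2}(dx^2+dy^2)+\tfrac{20}{27}\tau^2g_6,\qquad F=\tfrac3{\sqrt2}\,dx^1\wedge dx^2\wedge dx^3\wedge dy .
\]
By \eqref{e:power}, the values of $\tau^2\Ric$ in the time, flat and hyperbolic directions are $\frac34$, $\frac32$ and $-\frac34$. These agree with \eqref{e:einstein}, since $|F|^2=\frac92\tau^{-2}$. Also $d{*F}=0=F\wedge F$. Here $\eta\asymp\tau^{3/4}$ and $a^2\asymp\tau^{27/4}$, so $\eta\asymp t^{2/11}$ and $a\asymp t^{9/11}$; compare the type IIA scaling solutions in \cite{MT}. So Theorem~\ref{t:sharp} fails without its hypothesis on $G$. The best exponent for arbitrary $G$ lies between $2/45$ and $2/11$, and we have not determined it.
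\end{example}

\section{General couplings and the role of dimension ten}\label{s:general}

We end with theories \eqref{e:lagrangian} in which the $F_i$ are closed forms of degrees $1\le p_i\le n+3$ and the couplings $\zeta_i$ are arbitrary. All of these obey the strong and dominant energy conditions.

\begin{prop}\label{p:general}
For cosmological compactifications of such theories the following hold.
\begin{enumerate}
\item If $n+4\le9$ and $k\ge0$, then $\eta$ grows at least like a positive power of $t$, with exponent depending only on $n$.
\item If $n+4=10$, then there are theories with flat compactifications satisfying $a\asymp t^s$, for $s<1$ arbitrarily close to $1$.
\item If $n+4\ge11$, then there is a theory with a flat compactification satisfying $a\asymp t^s$ for some $s>1$. It accelerates forever and has a future event horizon.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) take $\alpha=\frac13$ and $\beta=0$. Then $B=\frac{8n}{9(n+2)}<\frac23$ and $m_i=\frac{4(p_i-1)}{3(n+2)}$. If $\bar F_i\not\equiv0$ then $1\le p_i\le n+1$, so $0\le m_i\le1$. If $G_i\not\equiv0$ then $3\le p_i\le n+3$, so $\frac13\le m_i\le\frac43$. Now apply Theorem~\ref{t:main} and \eqref{e:CS}.

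For (2) and (3) we use one dilaton, one three-form $F$ with coupling $\zeta$, and $n$ one-forms $A_i$ with a common coupling $\zeta'$. Let $Y$ be a flat torus. For positive numbers $p,q,\nu,E_1,E_2$ set
\begin{gather*}
\hat g=-d\tau^2+\tau^{2p}dx^2+\tau^{2q}dy^2,\qquad\phi=\nu\log\tau,\\
F=\sqrt{2E_1}\,dx^1\wedge dx^2\wedge dx^3,\qquad A_i=\sqrt{2E_2}\,dy^i,
\end{gather*}
and choose $\zeta=(6p-2)/\nu$ and $\zeta'=(2q-2)/\nu$. The forms are closed and satisfy $d(e^{\zeta\phi}{*F})=0=d(e^{\zeta'\phi}{*A_i})$. Put $\chi=3p+nq-1$. By \eqref{e:power}, the Einstein equations are equivalent to
\begin{gather*}
E_1=\frac{n+2}np\chi,\qquad E_2=\Bigl(q+\frac{2p}n\Bigr)\chi,\\
\tfrac12\nu^2=3p(1-p)+nq(1-q)-\frac2np\chi .
\end{gather*}
The dilaton equation is $-\nu^2\chi=(6p-2)E_1+(2q-2)nE_2$, and it follows from these by substitution. So we have a solution whenever $\chi$ and the expression for $\nu^2$ are positive. Its scale factor is, after a shift of $t$, a constant multiple of $t^s$, where $s=(2p+nq)/(2+nq)$.

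Take $q=\frac{n-2}{2n}$. If $n=6$ then $\frac12\nu^2=\frac43(1-p)(1+3p)$, which is positive for all $p\in(0,1)$. This proves (2). If $n\ge7$, then at $p=1$ we have $\frac12\nu^2=\frac{(n+2)(n-6)}{4n}>0$. So $p$ can be taken slightly larger than $1$, which proves (3).
\end{proof}

Part (3) realises accelerating compactifications of the kind found in \cite{RT1} by a Lagrangian field theory. Part (2) shows that in ten dimensions the uniform gap in Theorem~\ref{t:sugra} depends on the particular dilaton couplings of supergravity. It cannot follow from any energy condition shared by all $p$-form theories.

\begin{thebibliography}{99}
\bibitem{AH} L. Andersson and J. M. Heinzle, \emph{Eternal acceleration from M-theory}, arXiv:hep-th/0602102.
\bibitem{ATW} D. Andriot, D. Tsimpis and T. Wrase, \emph{Accelerated expansion of an open universe, and string theory realizations}, arXiv:2309.03938.
\bibitem{Case} J. S. Case, \emph{Singularity theorems and the Lorentzian splitting theorem for the Bakry--Emery--Ricci tensor}, J. Geom. Phys. 60 (2010), 477--490.
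\bibitem{Gib} G. W. Gibbons, \emph{Aspects of supergravity theories}, in: Supersymmetry, Supergravity and Related Topics, World Scientific, 1985.
\bibitem{ILPT} J. M. Izquierdo, N. D. Lambert, G. Papadopoulos and P. K. Townsend, \emph{Dyonic membranes}, arXiv:hep-th/9508177.
\bibitem{MN} J. Maldacena and C. Nu\~nez, \emph{Supergravity description of field theories on curved manifolds and a no go theorem}, Int. J. Mod. Phys. A 16 (2001), 822.
\bibitem{MT} P. Marconnet and D. Tsimpis, \emph{Universal accelerating cosmologies from 10d supergravity}, arXiv:2210.10813.
\bibitem{OOSV} G. Obied, H. Ooguri, L. Spodyneiko and C. Vafa, \emph{De Sitter space and the swampland}, arXiv:1806.08362.
\bibitem{ON} B. O'Neill, \emph{Semi-Riemannian Geometry}, Academic Press, 1983.
\bibitem{Pol} J. Polchinski, \emph{String Theory}, Vol.~II, Cambridge University Press, 1998.
\bibitem{Rom} L. J. Romans, \emph{Massive $N=2a$ supergravity in ten dimensions}, Phys. Lett. B 169 (1986), 374.
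\bibitem{RT1} J. G. Russo and P. K. Townsend, \emph{Late-time cosmic acceleration from compactification}, Class. Quantum Grav. 36 (2019), 095008.
\bibitem{RT2} J. G. Russo and P. K. Townsend, \emph{Time-dependent compactification to de Sitter space: a no-go theorem}, JHEP 06 (2019), 097.
\bibitem{SY} Y. Shen and R. Ye, \emph{On the geometry and topology of manifolds of positive bi-Ricci curvature}, arXiv:dg-ga/9708014.
\bibitem{STT1} G. Shiu, F. Tonioni and H. V. Tran, \emph{Accelerating universe at the end of time}, arXiv:2303.03418.
\bibitem{STT2} G. Shiu, F. Tonioni and H. V. Tran, \emph{Analytic bounds on late-time axion-scalar cosmologies}, arXiv:2406.17030.
\bibitem{Sug} S. Sugimoto, \emph{Anomaly cancellations in the type I D9--anti-D9 system and the $USp(32)$ string theory}, arXiv:hep-th/9905159.
\bibitem{Teo} E. Teo, \emph{A no-go theorem for accelerating cosmologies from M-theory compactifications}, Phys. Lett. B 609 (2005), 181.
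\bibitem{Ton} F. Tonioni, \emph{No cosmic horizons from a strengthened higher-dimensional strong energy condition}, arXiv:2610.22506.
\bibitem{Tow} P. K. Townsend, \emph{Cosmic acceleration and M-theory}, arXiv:hep-th/0308149.
\bibitem{TW} P. K. Townsend and M. N. R. Wohlfarth, \emph{Accelerating cosmologies from compactification}, Phys. Rev. Lett. 91 (2003), 061302.
\bibitem{TG} J.-H. Treude and J. D. E. Grant, \emph{Volume comparison for hypersurfaces in Lorentzian manifolds and singularity theorems}, arXiv:1201.4249.
\bibitem{WW} E. Woolgar and W. Wylie, \emph{Cosmological singularity theorems and splitting theorems for $N$-Bakry--\'Emery spacetimes}, J. Math. Phys. 57 (2016), 022504.
\end{thebibliography}

\end{document}
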